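\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\ytableausetup{boxsize=1.2em,centertableaux}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Nsym}{\mathsf{NSym}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rd}{read}
\DeclareMathOperator{\outsh}{outsh}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The immaculate Littlewood-Richardson rule]{A short proof of the Littlewood-Richardson rule for the immaculate basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

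\begin{abstract}
Berg, Bergeron, Saliola, Serrano and Zabrocki proved a Littlewood-Richardson rule for the immaculate basis of the non-commutative symmetric functions. We give a short proof that starts from the definition of the basis. Its one combinatorial step is to read a tableau backwards and exchange two letters after the first violation of a ballot condition. The same step yields a rule for multiplication by a skew Jacobi-Trudi determinant.
\end{abstract}

\maketitle

\section{Introduction}

The Littlewood-Richardson rule expands a product of two Schur functions as a sum over Yamanouchi tableaux. Its shortest proofs, such as those of Remmel and Shimozono \cite{RS}, Gasharov \cite{Gas} and Stembridge \cite{Ste}, write the product as an alternating sum and cancel the unwanted terms in pairs (see also \cite{vL}).

The immaculate functions $\fS_\alpha$ of Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ14} lift the Schur functions to the algebra $\Nsym$ of non-commutative symmetric functions. In \cite[Theorem 7.3]{BBSSZ17}, these authors showed that the rule lifts as well: when $\alpha$ is a composition and $\lambda$ is a partition, the coefficients of $\fS_\alpha\fS_\lambda$ in the immaculate basis count Yamanouchi immaculate tableaux.

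Their proof, the only one known to us, also cancels terms of an alternating sum. The obstacle is that exchanging letters in an immaculate tableau can spoil the strict increase of its first column. They encode a tableau $T$ by a second tableau $Y(T)$, whose rows are ordered by a permutation attached to $T$, and they exchange the tails of two rows of $Y(T)$. It then takes a series of lemmas and a long case analysis to show that the result encodes an immaculate tableau \cite[Section 7.3]{BBSSZ17}. Li \cite{Li} adapted that construction to the left Pieri rule. Involutions on immaculate tableaux of straight shape appear in the work of Allen, Celano and Mason \cite{ACM} on the inverse Kostka matrix.

The purpose of this note is to show that the obstacle disappears when the tableau is read \emph{backwards}. We keep the alternating sum of \cite{BBSSZ17} and replace the involution. We scan $T$ from the bottom row upwards, stop at the first letter $r$ that violates a ballot condition, and exchange $r$ and $r+1$ in the cells not yet scanned. The first-column entries not yet scanned are all smaller than $r$, so the first column does not change. No second tableau and no case analysis are needed. The exchange itself is the classical reflection principle for ballot sequences \cite{Zei,GZ}; our contribution is the observation that, in this direction, it applies directly to immaculate tableaux.

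Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:pieri} we derive the known right Pieri rule from the Vandermonde determinant, so that no earlier result on immaculate functions is assumed. In Section~\ref{sec:LR} we prove the Littlewood-Richardson rule (Theorem~\ref{thm:LR}). Section~\ref{sec:skew}, which is not needed for that proof, extends the rule to skew shapes (Theorem~\ref{thm:skew}).

\section{Background on non-commutative symmetric functions}\label{sec:background}

We mostly follow the notation of \cite{BBSSZ17}.

\subsection{Compositions}
A \emph{composition} is a finite, possibly empty, list $\alpha=[\alpha_1,\dots,\alpha_n]$ of positive integers, and a \emph{partition} is a weakly decreasing composition. We write $\ell(\alpha)=n$ and $|\alpha|=\alpha_1+\dots+\alpha_n$, and we put $\alpha_j=0$ for $j>n$. The notation $\alpha\subseteq\beta$ means that $\alpha_j\le\beta_j$ for all $j$.

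A permutation $\sigma\in S_n$ is identified with the vector $[\sigma_1,\dots,\sigma_n]\in\ZZ^n$, and its sign is $(-1)^\sigma$. In particular, $\Id=[1,2,\dots,n]$.

\subsection{Immaculate functions}
Let $\Nsym$ be the free associative $\mathbb{Q}$-algebra on $H_1,H_2,\dots$. Put $H_0=1$ and $H_i=0$ for $i<0$. For $a\in\ZZ^n$, let $H_a=H_{a_1}\cdots H_{a_n}$ and
\begin{equation}\label{eq:def}
\fS_a=\sum_{\sigma\in S_n}(-1)^\sigma H_{a+\sigma-\Id}.
\end{equation}
The elements $\fS_\alpha$ indexed by compositions form the \emph{immaculate basis}.

\subsection{Skew immaculate tableaux}
For compositions $\alpha\subseteq\beta$, row $j$ of the diagram $\beta/\alpha$ has cells in columns $\alpha_j+1,\dots,\beta_j$. Rows are numbered from the top. Thus row $j$ meets the first column exactly when $\ell(\alpha)<j\le\ell(\beta)$.

An \emph{immaculate tableau} $T$ of shape $\beta/\alpha$ is a filling of these cells with positive integers that increases weakly along each row and strictly down the first column. We call $\alpha$ its \emph{inner shape} and write $\outsh(T)=\beta$. The \emph{content} $c(\cdot)$ of a tableau or a word is the vector whose $i$-th coordinate counts the occurrences of $i$.

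The \emph{reading word} $\rd(T)$ lists the rows of $T$ from top to bottom, each from right to left. We say that $T$ is \emph{Yamanouchi} if every prefix of $\rd(T)$ has weakly decreasing content.

\section{Product of an immaculate function with a complete function}\label{sec:pieri}

The following rule is \cite[Theorem 3.5]{BBSSZ14}; Grinberg \cite{Gri} deduces it from a more general identity for determinants. The proof below is the usual raising operator computation for Schur functions (see \cite{Tam}), which does not require the $H_i$ to commute.

\begin{Theorem}[Right Pieri rule]\label{thm:pieri}
For a composition $\alpha$ and an integer $s\ge0$,
\[
\fS_\alpha H_s=\sum_\beta\fS_\beta,
\]
summed over the compositions $\beta\supseteq\alpha$ with $|\beta|=|\alpha|+s$ and $\ell(\beta)\le\ell(\alpha)+1$.
\end{Theorem}

\begin{proof}
Let $n=\ell(\alpha)$. Take commuting variables $x_1,\dots,x_n$ and $y=x_{n+1}$, and let $L$ be the linear map sending $x^a$ to $H_a$ for $a\in\ZZ^{n+1}$. It kills every monomial with a negative exponent of $y$, so it may also be applied to Laurent series in $y^{-1}$. The Vandermonde determinant gives
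\[
V_n:=\sum_{\sigma\in S_n}(-1)^\sigma x^{\sigma-\Id}=\prod_{1\le i<j\le n}(1-x_i/x_j).
\]
By \eqref{eq:def}, we have $\fS_\alpha H_s=L(x^\alpha y^sV_n)$ and $\fS_a=L(x^aV_{n+1})$ for $a\in\ZZ^{n+1}$. Expanding the geometric series in $V_n=V_{n+1}\prod_{i\le n}(1-x_i/y)^{-1}$ therefore yields
\[
\fS_\alpha H_s=\sum_{d\in\ZZ_{\ge0}^n}\fS_{[\alpha+d,\;s-|d|]}.
\]
Finally, $V_{n+1}-V_n$ involves only negative powers of $y$. Hence, for $\gamma\in\ZZ^n$, we have $\fS_{[\gamma,0]}=\fS_\gamma$ and $\fS_{[\gamma,t]}=0$ when $t<0$.
\end{proof}

\begin{Corollary}\label{cor:pieri}
For a composition $\alpha$ and $\tau\in\ZZ^m$, we have $\fS_\alpha H_\tau=\sum_T\fS_{\outsh(T)}$, summed over the immaculate tableaux $T$ of inner shape $\alpha$ and content $\tau$.
\end{Corollary}

\begin{proof}
Both sides vanish if some $\tau_i$ is negative. Otherwise, apply Theorem~\ref{thm:pieri} $m$ times and write $i$ in the cells added at step $i$. A step lengthens rows on the right and opens at most one new row at the bottom, so the resulting fillings are the immaculate tableaux of content $\tau$, each obtained once.
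\end{proof}

\section{Product of two immaculate functions}\label{sec:LR}

\subsection{The rule}

\begin{Definition}
For compositions $\alpha,\beta$ and a partition $\lambda$, let $C_{\alpha,\lambda}^\beta$ count the Yamanouchi immaculate tableaux with shape $\beta/\alpha$ and content $\lambda$. It is zero unless $\alpha\subseteq\beta$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 7.3]{BBSSZ17}}]\label{thm:LR}
If $\alpha$ is a composition and $\lambda$ is a partition, then
\[
\fS_\alpha\fS_\lambda=\sum_{\beta}C_{\alpha,\lambda}^\beta\,\fS_\beta,
\]
where $\beta$ runs over the compositions of $|\alpha|+|\lambda|$.
\end{Theorem}

\begin{Example}
The four terms of $\fS_1\fS_{21}=\fS_{31}+\fS_{22}+\fS_{211}+\fS_{121}$ come from
\[
\begin{ytableau} *(gray) & 1 & 1\\ 2\end{ytableau}\qquad
\begin{ytableau} *(gray) & 1\\ 1 & 2\end{ytableau}\qquad
\begin{ytableau} *(gray) & 1\\ 1\\ 2\end{ytableau}\qquad
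\begin{ytableau} *(gray)\\ 1 & 1\\ 2\end{ytableau}\ .
\]
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
Let $m=\ell(\lambda)$ and $N=|\lambda|$. Let $\fT$ be the set of immaculate tableaux $T$, with inner shape $\alpha$ and entries in $\{1,\dots,m\}$, such that
\[
\sigma(T):=\Id-\lambda+c(T)
\]
lies in $S_m$. Each of them has $N$ cells. As in \cite{BBSSZ17}, expand $\fS_\lambda$ by \eqref{eq:def} and apply Corollary~\ref{cor:pieri} to get
\begin{equation}\label{eq:signed}
\fS_\alpha\fS_\lambda=\sum_{T\in\fT}(-1)^{\sigma(T)}\,\fS_{\outsh(T)}.
\end{equation}

Number the cells of $T$ from $1$ to $N$, taking the rows \emph{from bottom to top} and each row \emph{from left to right}. Let $w_k$ be the entry in cell $k$, so that $\rd(T)=w_N\cdots w_1$, and set
\begin{equation}\label{eq:walk}
v_k=\Id-\lambda+c(w_1\cdots w_k)\in\ZZ^m\qquad(0\le k\le N).
\end{equation}
Then $v_N=\sigma(T)$, and the coordinates of $v_0$ are strictly increasing because $\lambda$ is a partition. Call $T$ \emph{good} if every vector $v_k$ is strictly increasing, and \emph{bad} otherwise.

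If $T$ is good, then $\sigma(T)=\Id$, that is, $c(T)=\lambda$. For any $T$ of content $\lambda$, the vector $\Id-v_k$ is the content of the prefix $w_N\cdots w_{k+1}$ of $\rd(T)$, and it is weakly decreasing exactly when $v_k$ is strictly increasing. So the good tableaux are precisely the Yamanouchi ones of content $\lambda$, and each has sign $+1$ in \eqref{eq:signed}. The bad tableaux cancel in pairs by Proposition~\ref{prop:inv} below.
\end{proof}

\subsection{The involution}\label{ssec:inv}

Let $T\in\fT$ be bad. Let $k\ge1$ be the least index for which $v_k$ is not strictly increasing. Call cell $k$ the \emph{pivot}, and let $r=w_k$ be its entry. The vector $v_k$ arises from the strictly increasing integer vector $v_{k-1}$ by adding $1$ to coordinate $r$. Therefore $r<m$, and
\begin{equation}\label{eq:tie}
\text{coordinates $r$ and $r+1$ of $v_k$ are equal.}
\end{equation}

\begin{Definition}
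The filling $\Phi(T)$ is obtained from $T$ by exchanging the letters $r$ and $r+1$ in the cells $k+1,\dots,N$, and then sorting the entries of those cells into weakly increasing order within each row.
\end{Definition}

\begin{Example}
Let $\alpha=[2,1]$ and $\lambda=[4,4,3]$. For the tableau $T$ below, $v_0=[-3,-2,0]$, $v_1=[-3,-1,0]$ and $v_2=[-3,0,0]$. The pivot is cell $2$, shown in bold, and $r=2$.
\[
T=\begin{ytableau}
*(gray) & *(gray) & 1 & 1\\
*(gray) & 1 & 2\\
1 & 2 & 2 & 3\\
2 & \mathbf{2} & 3
\end{ytableau}
\qquad\qquad
\Phi(T)=\begin{ytableau}
*(gray) & *(gray) & 1 & 1\\
*(gray) & 1 & 3\\
1 & 2 & 3 & 3\\
2 & \mathbf{2} & 2
\end{ytableau}
\]
Here $\sigma(T)=[1,3,2]$ and $\sigma(\Phi(T))=[1,2,3]$.
\end{Example}

\begin{Proposition}\label{prop:inv}
The map $\Phi$ is an involution on the bad tableaux in $\fT$. It preserves the shape of $T$ and reverses the sign of $\sigma(T)$.
\end{Proposition}

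\begin{proof}
The shape is preserved by construction.

\emph{$\Phi(T)$ is immaculate.} The entries to the right of the pivot in its row are at least $r$, both before and after the exchange, so all rows of $\Phi(T)$ are weakly increasing. Now consider a first-column cell numbered after the pivot. It lies in a higher row than the pivot, so the row of the pivot also meets the first column, with an entry at most $r$. The cell in question therefore has an entry smaller than $r$. This entry is not exchanged, and it remains the least in its row. Hence $\Phi(T)$ has the same first column as $T$.

\emph{The sign is reversed.} We have $\sigma(T)=v_k+c(w_{k+1}\cdots w_N)$. The map $\Phi$ keeps the first summand and swaps coordinates $r$ and $r+1$ of the second. By \eqref{eq:tie}, it swaps coordinates $r$ and $r+1$ of the sum. So $\sigma(\Phi(T))$ is a permutation of the opposite sign, and $\Phi(T)\in\fT$.

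\emph{$\Phi$ is an involution.} The entries $w_1,\dots,w_k$ are unchanged, hence so are $v_0,\dots,v_k$. Thus $\Phi(T)$ is bad, with the same pivot and the same $r$. A second application of $\Phi$ restores the multiset of entries in each row, and so returns $T$.
\end{proof}

This completes the proof of Theorem~\ref{thm:LR}.

\section{Product of an immaculate function with a skew immaculate function}\label{sec:skew}

Let $\mu\subseteq\lambda$ be partitions, let $m=\ell(\lambda)$, and regard $\mu$ as a vector in $\ZZ^m$. Allen and Mason \cite{AM} define a skew immaculate function by the determinant
\[
\fS_{\lambda/\mu}=\sum_{\sigma\in S_m}(-1)^\sigma
H_{[\lambda_1-\mu_{\sigma_1}+\sigma_1-1,\ \dots,\ \lambda_m-\mu_{\sigma_m}+\sigma_m-m]}.
\]
(In general this differs from the skew element defined by Hopf duality.) Since $\Phi$ is defined without reference to the endpoint of the walk \eqref{eq:walk}, it handles these functions too.

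\begin{Theorem}\label{thm:skew}
For a composition $\alpha$ and partitions $\mu\subseteq\lambda$,
\[
\fS_\alpha\fS_{\lambda/\mu}=\sum_T\fS_{\outsh(T)},
\]
summed over the immaculate tableaux $T$ of inner shape $\alpha$ and content $\lambda-\mu$ such that $\mu+c(u)$ is weakly decreasing for every prefix $u$ of $\rd(T)$. In particular, $\fS_{\lambda/\mu}$ has non-negative coefficients in the immaculate basis.
\end{Theorem}

\begin{proof}
Define $v_k$, and good and bad tableaux, as in Section~\ref{sec:LR}. By Corollary~\ref{cor:pieri}, the product is the sum of $\pm\fS_{\outsh(T)}$ over the immaculate tableaux $T$, with inner shape $\alpha$ and entries in $\{1,\dots,m\}$, for which $\Id-\lambda+c(T)$ is a rearrangement of the strictly increasing vector $\Id-\mu$. The sign is that of the rearrangement, and $T$ now has $N=|\lambda|-|\mu|$ cells.

The proof of Proposition~\ref{prop:inv} shows that $\Phi$ is a shape-preserving involution on bad immaculate tableaux that swaps two coordinates of $v_N$. So the bad terms again cancel. A good tableau has $v_N=\Id-\mu$, hence sign $+1$ and content $\lambda-\mu$. For tableaux of this content, $\Id-v_k=\mu+c(w_N\cdots w_{k+1})$, so being good is the stated condition on prefixes. The last assertion is the case where $\alpha$ is empty.
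\end{proof}

\begin{Example}
For $\alpha$ empty, $\lambda=[2,2]$ and $\mu=[1]$, the tableaux
\[
\begin{ytableau} 1 & 2\\ 2\end{ytableau}\qquad\text{and}\qquad
\begin{ytableau} 1\\ 2 & 2\end{ytableau}
\]
give $\fS_{22/1}=H_1H_2-H_3=\fS_{21}+\fS_{12}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{ACM} E. E. Allen, K. Celano and S. K. Mason, \emph{A new proof of an E\u{g}ecio\u{g}lu--Remmel inverse Kostka matrix problem via a Garsia--Milne involution involving Sym and NSym}, arXiv:2511.18156.

\bibitem{AM} E. E. Allen and S. K. Mason, \emph{A combinatorial interpretation of the noncommutative inverse Kostka matrix}, arXiv:2207.05903.

\bibitem{BBSSZ14} C. Berg, N. Bergeron, F. Saliola, L. Serrano and M. Zabrocki, \emph{A lift of the Schur and Hall-Littlewood bases to non-commutative symmetric functions}, Canad. J. Math. \textbf{66} (2014), 525--565; arXiv:1208.5191.

\bibitem{BBSSZ17} C. Berg, N. Bergeron, F. Saliola, L. Serrano and M. Zabrocki, \emph{Multiplicative structures of the immaculate basis of non-commutative symmetric functions}, J. Combin. Theory Ser. A \textbf{152} (2017), 10--44; arXiv:1305.4700.

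\bibitem{Gas} V. Gasharov, \emph{A short proof of the Littlewood-Richardson rule}, European J. Combin. \textbf{19} (1998), 451--453.

\bibitem{GZ} I. M. Gessel and D. Zeilberger, \emph{Random walk in a Weyl chamber}, Proc. Amer. Math. Soc. \textbf{115} (1992), 27--31.

\bibitem{Gri} D. Grinberg, \emph{The pre-Pieri rules}, arXiv:2110.03108.

\bibitem{vL} M. A. A. van Leeuwen, \emph{Schur functions and alternating sums}, Electron. J. Combin. \textbf{11}(2) (2006), \#A5.

\bibitem{Li} S. X. Li, \emph{Structure constants for immaculate functions}, arXiv:1503.02285.

\bibitem{RS} J. B. Remmel and M. Shimozono, \emph{A simple proof of the Littlewood-Richardson rule and applications}, Discrete Math. \textbf{193} (1998), 257--266.

\bibitem{Ste} J. R. Stembridge, \emph{A concise proof of the Littlewood-Richardson rule}, Electron. J. Combin. \textbf{9} (2002), \#N5.

\bibitem{Tam} H. Tamvakis, \emph{The theory of Schur polynomials revisited}, Enseign. Math. \textbf{58} (2012), 147--163.

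\bibitem{Zei} D. Zeilberger, \emph{Andr\'e's reflection proof generalized to the many-candidate ballot problem}, Discrete Math. \textbf{44} (1983), 325--326.

\end{thebibliography}

\end{document}
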